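# Balancing graph Voronoi diagrams: stronger lower bounds and arbitrarily many sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Balanced Vertex problem asks where to add one site to a graph Voronoi diagram so that the largest load is minimized. Ducoffe proved that it needs essentially quadratic time under the Hitting Set conjecture, on graphs of logarithmic treewidth. We strengthen this theorem in two ways. First, the lower bound follows from the weaker Orthogonal Vectors conjecture, and even from the hardness of computing either the diameter or the radius of a sparse graph. Second, under the Hitting Set conjecture, the optimal exponent approaches 2 already on graphs of constant treewidth. For arbitrarily many sites, we give truly subquadratic algorithms for every fixed treewidth and every fixed excluded minor, a near-linear algorithm for interval graphs, and a near-linear approximation scheme for all graphs. These results answer the three questions left open by Ducoffe.

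## 1. Introduction

Let G = (V,E) be a connected graph with n vertices, m unit-length edges and costs π: V → ℝ≥0. Let S = (s₁,…,s_p) be a list of distinct *sites*, with 1 ≤ p < n. Each vertex is assigned to its nearest site, and ties go to the earliest site in the list. The *load* of a site is the total cost assigned to it.

For v ∉ S, let L(v) be the maximum load after v is appended to S. **Balanced Vertex** asks for a vertex attaining OPT = min L(v).

### Previous results

Ducoffe [12] introduced the problem and observed that brute force solves it in O(nm) time. His main theorem excludes O(n^{2−ε}) time on sparse graphs under the Hitting Set conjecture. His hard instances have one site, unit costs and treewidth O(log n).

He also gave algorithms running in time O(n log n) on trees, O(m + n log n) on proper interval graphs, and Õ(pn) on graphs of fixed treewidth. Here Õ hides polylogarithmic factors, whose exponent may depend on the fixed parameter. The last bound is quadratic when there are many sites. I know of no later improvement of these bounds.

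He asked three questions:

1. Does the lower bound hold under the Orthogonal Vectors conjecture?
2. Does the treewidth algorithm extend to a nonconstant number of sites?
3. Does the algorithm for proper interval graphs extend to all interval graphs?

Both conjectures concern two lists 𝒜, ℬ of n subsets of [d] = {1,…,d}.

- **Hitting Set (HS) conjecture** [2]. There is no ε > 0 such that, for every c, one can decide in O(n^{2−ε}) time, when d ≤ c log₂ n, whether some a ∈ 𝒜 meets every b ∈ ℬ.
- **Orthogonal Vectors (OV) conjecture**, in its weak "moderate-dimension" form [1]. There is no ε > 0 such that one can decide in n^{2−ε}·poly(d) time whether some a ∈ 𝒜 and b ∈ ℬ are disjoint.

HS implies OV [2], and OV implies that the diameter cannot be computed in O(m^{2−ε}) time [15]. The converses are not known. Refutations of the Strong Exponential Time Hypothesis were announced in October 2026, but OV is reported to remain open [10]. Nothing below uses that hypothesis.

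### New lower bounds

**Theorem 1 (weaker hypotheses).**

(a) Under the OV conjecture, Balanced Vertex has no O(m^{2−ε})-time algorithm for any ε > 0, even on split graphs with one site and unit costs. For d ≤ n, the reduction produces O(n) vertices and O(nd) edges.

(b) If Balanced Vertex with one site and costs in {0,1} can be solved in O(m^{2−ε}) time, where 0 < ε ≤ 1, then the diameter and the radius of every connected unweighted graph can be computed in Õ(m^{2−ε}) time.

**Theorem 2 (constant treewidth).** Under the HS conjecture, for every ε > 0 there is a constant k such that Balanced Vertex has no O(n^{2−ε})-time algorithm on graphs of treewidth at most k. This holds even for integer costs of value O(n).

Theorem 1(a) contains Ducoffe's theorem and answers Question 1. Theorem 2 gives a conditional negative answer to Question 2. It excludes running time f(k)·n^{2−ε} for *every* function f. In contrast, the diameter and the radius take near-linear time for every fixed treewidth [2,7].

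### New algorithms

All the algorithms allow any number of sites. Those in Theorems 3–5 always return an optimal vertex.

**Theorem 3.** Fix k ≥ 2. On graphs of treewidth at most k, Balanced Vertex can be solved

(a) in expected time Õ(min{pn, n^{2−1/(k−1)}}), which is near-linear for k = 2;

(b) in deterministic time Õ(n^{3/2}) if all costs are 1.

**Theorem 4.** On interval graphs, Balanced Vertex can be solved in expected time O(m + n log n).

**Theorem 5.** Fix h ≥ 3. On K_h-minor-free graphs, all values L(v) can be computed in expected time Õ(n^{2−1/(2h−2)}). For planar graphs this is Õ(n^{15/8}).

**Theorem 6.** For every graph and every 0 < ε ≤ 1, a vertex with L(v) ≤ (1+ε)·OPT can be found with probability at least 1 − 1/n, in expected time O(ε⁻² m log² n).

Theorem 4 answers Question 3. By Theorem 2, the exponents in Theorems 3(a) and 5 must tend to 2 unless HS fails.

## 2. Preliminaries

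Arithmetic on costs takes unit time, as does drawing a random number. Write ρ(u) = dist(u,S), and let σ(u) be the site to which u is initially assigned. The *territory* of a site s is T_s = σ⁻¹(s), and its initial load is w_s = π(T_s). Territories are connected, and ρ and σ can be computed in O(m) time [12, Section 2].

A *candidate* is a vertex outside S. A candidate v *captures* u if

  dist(u,v) < ρ(u).

Sites are never captured. Let C(v) be the set of vertices captured by v. After v is appended, its load is ℓ₀(v) = π(C(v)), and the load of an old site s is ℓ_s(v) = π(T_s ∖ C(v)). Thus

  L(v) = max{ℓ₀(v), max_s ℓ_s(v)}.

One breadth-first search (BFS) evaluates L(v), so an optimal vertex also gives the value OPT. We write B(u,r) = {v : dist(u,v) ≤ r}, which is empty for r < 0.

We use a standard random selection argument.

**Lemma 7.** Suppose that in time τ we can evaluate L(v) for a given v, and also list F(λ) = {v ∉ S : L(v) < λ} for a given λ. Then an optimal vertex can be found in expected time O(n + τ log n).

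*Proof.* Start with Y = V ∖ S. Pick v ∈ Y uniformly at random and replace Y by F(L(v)), which is a subset of Y. If the new set is empty, v is optimal. Otherwise repeat.

In each pair of elements of Y, at most one is strictly better than the other. So the expected size of Y at least halves in every round, and the expected number of rounds is O(log n). ∎

## 3. One site: proof of Theorem 1

### Part (a)

We use a set–element incidence graph, as in [12,15]. The new point is to make every candidate capture more than half of the graph. The best candidate is then the one that captures the *fewest* vertices.

Assume d ≤ n, since otherwise brute force solves OV in n·poly(d) time. Let U be the disjoint union of [d] and two ordered sets U_𝒜, U_ℬ of size d+1 each. Pad each a ∈ 𝒜 with the first d+1−|a| elements of U_𝒜. Pad each b ∈ ℬ in the same way from U_ℬ.

This gives a list ℱ of 2n sets of size d+1. Two sets from the same original list now intersect. Hence ℱ contains two disjoint sets if and only if the OV instance is positive.

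Build a split graph with clique U ∪ {x} and independent set {s} ∪ ℱ ∪ Z, where |Z| = 2n + |U| + 2. Join s to x, each f ∈ ℱ to its elements, and each vertex of Z to all of U. The graph has N = 2|Z| = O(n) vertices and O(nd) edges. The only site is s, and all costs are 1.

We have ρ(x) = 1, ρ = 2 on U, and ρ = 3 on ℱ ∪ Z. There are two kinds of candidates.

- A vertex v ∈ {x} ∪ U ∪ Z captures all of U ∪ ℱ ∪ Z. So L(v) ≥ N − 2.
- A vertex f ∈ ℱ captures exactly its d+1 elements, all of Z, and the μ(f) members of ℱ that meet f. This is more than N/2 vertices, so L(f) = d + 1 + |Z| + μ(f) < N − 2.

Therefore OPT = d + 1 + |Z| + min_f μ(f). Two disjoint sets exist if and only if min_f μ(f) < 2n. An O(m^{2−ε}) algorithm would thus solve OV in n^{2−ε}·poly(d) time. ∎

### Part (b)

Fix an integer R with 3 ≤ R ≤ n, and let β(v) = |{u : dist_G(u,v) < R}|. The diameter is less than R if and only if min β = n. The radius is less than R if and only if max β = n.

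We compute each of min β and max β with one instance of Balanced Vertex that has O(m + n log n) edges. Binary search on R then proves the claim. The cases R ≤ 2 are decided from the degrees.

**A tree that creates no shortcuts.** Let pos(u) ∈ {0,…,2n−2} be the time of the first visit to u in an Euler tour of a spanning tree of G. Then dist_G(u,v) ≤ |pos(u) − pos(v)|.

Put q₀ = 1, and for j ≥ 1 let q_j be the largest power of two that is at most j. Define a tree T as follows.

- For 0 ≤ j < R, the nodes at height j are the nonempty classes of vertices with a common value of ⌊pos(u)/q_j⌋. The nodes at height 0 are identified with V.
- There is one root, at height R, representing all of V.
- Each nonroot node is joined to the class one level up that contains it.

The tree has O(Σ_{j<R}(n/q_j + 1)) = O(n log n) nodes and can be built within that time. If leaves u ≠ v have their lowest common ancestor at height j < R, then

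  dist_G(u,v) < q_j ≤ 2j = dist_T(u,v).  (1)

**The instance.** Attach two copies T and T′ of this tree to G, with roots s and y′. Join y′ to s by a new path P of length R. Add a vertex y adjacent to y′ and to all children of y′. Attach α pendant vertices to y and α′ pendant vertices to y′, where α + α′ = 5n.

The only site is s. The vertices of V and the 5n pendant vertices have cost 1. All other vertices have cost 0.

We have ρ = R on V, ρ(y′) = R and ρ(y) = R+1. A path of length less than R between vertices of V cannot reach s, y or y′. By (1), each of its excursions into T or T′ can be replaced by a path in G that is no longer. Hence a candidate v ∈ V captures exactly β(v) vertices of V.

There are three kinds of candidates.

1. A vertex of V is at distance R from both y and y′. It captures y but not y′.
2. A vertex of T at a height between 1 and R−1 is at distance at least R+1 from both. It captures neither.
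3. Every other candidate is within distance R−1 of y′ and within distance R of y. It captures both. For the pendant vertices this uses R ≥ 3.

In each case, a pendant vertex is captured exactly when its neighbour is. So in cases 2 and 3 all pendant vertices go to one site, and L(v) ≥ 5n. For v ∈ V,

  L(v) = max{α + β(v), α′ + n − β(v)}.

With (α,α′) = (3n,2n) we get OPT = 3n + min β. With (α,α′) = (2n,3n) we get OPT = 4n − max β. ∎

## 4. Constant treewidth: proof of Theorem 2

We encode each set of 𝒜 by its distances to a constant number of hubs. Each set of ℬ becomes an overloaded site that the new site must relieve. One more site, the *guard*, excludes all unintended candidates.

**Encoding.** Fix an integer q ≥ 2. After adding unused elements, split the universe into q blocks of size ⌈d/q⌉. Let D = 2^{⌈d/q⌉}, and number the subsets of each block from 1 to D.

For a ∈ 𝒜, let a_i be the number given to its intersection with block i. Put

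  z_{2i−1}(a) = a_i and z_{2i}(a) = D + 1 − a_i.

These 2q numbers lie in [D], and their sum is K := q(D+1).

For b ∈ ℬ and t ∈ [D], let g_{b,i}(t) = 1 if subset number t of block i meets b, and 0 otherwise. Set g_{b,i}(0) = 0. For the guard o, let every g_{o,i} be identically zero. A set a meets b ∈ ℬ if and only if Σ_i g_{b,i}(a_i) ≥ 1.

**The graph.** Take hubs x₁,…,x_{2q} and one vertex for each member of 𝒜, for each member of ℬ, and for o. Add the following internally disjoint paths, called *legs*:

- for each a ∈ 𝒜 and each j, a leg (a,j) from a to x_j of length 4D − 2z_j(a);
- for each b ∈ ℬ ∪ {o} and each j, a leg (b,j) from b to x_j of length 4D + 1.

The sites are ℬ ∪ {o}, in any order. The graph has N = Θ(qDn) vertices and O(N) edges. Deleting the hubs leaves a forest, so the treewidth is at most 2q+1. Every leg has length at least 2D, so distinct hubs are at distance at least 4D.

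**Costs.** On each leg (b,j) with b ∈ ℬ ∪ {o}, *mark* the vertices at distances t = 1,…,D from x_j. The t-th marked vertex has cost

- 1 + g_{b,i}(t) − g_{b,i}(t−1), if j = 2i−1;
- 1, if j is even.

These costs lie in {0,1,2}. The first z marked vertices have total cost z + g_{b,i}(z) when j = 2i−1, and z when j is even.

Let M_b be the total cost of the marked vertices on the legs of b. Let λ be the sum of M_b over all sites. Set

  π(b) = λ − M_b + K + 1 for b ∈ ℬ, and π(o) = λ − M_o + K.

All other costs are 0. Every cost is a nonnegative integer of value O(N).

The t-th marked vertex of leg (b,j) has b as its unique nearest site, at distance 4D+1−t. Hence w_b = λ+K+1 for b ∈ ℬ, and w_o = λ+K. Since sites are never captured, ℓ₀(v) ≤ λ for every candidate v. It follows that

  L(v) ≤ λ ⇔ v captures cost at least K from o and at least K+1 from every b ∈ ℬ.  (2)

**What a candidate captures.** A path from a vertex u of length less than ρ(u) contains no site. So a candidate v that is not an interior vertex of leg (b,j) captures the t-th marked vertex of that leg if and only if dist(v,x_j) + t < 4D + 1 − t. Equivalently,

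  2t ≤ 4D − dist(v,x_j).  (3)

A route to x_j through another hub or through a site has length at least 4D, so it contributes nothing in (3). We now consider all candidates.

*Case 1: v is the hub x_j, or an interior vertex of a leg from a site to x_j.* All other hubs are at distance at least 4D from v. So v captures marked vertices of the guard only on leg (o,j). Their total cost is at most D < K.

*Case 2: v = a ∈ 𝒜.* By (3), v captures exactly the first z_j(a) marked vertices of every leg (b,j). The cost captured from b is K + Σ_i g_{b,i}(a_i). For the guard this equals K.

*Case 3: v is an interior vertex of leg (a,j), at distance δ ≥ 1 from a along the leg.* Put e = ⌈δ/2⌉, and compare the numbers of marked guard vertices captured by v and by a. By (3):

- on leg (o,j), the number increases by at most min{e, D};
- on each leg (o,j′) with j′ ≠ j, it decreases by min{e, z_{j′}(a)}.

Since q ≥ 2, some pair {2i−1, 2i} does not contain j. Its two values z, z′ are positive and sum to D+1. The decrease on this pair alone is

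  min{e,z} + min{e,z′} ≥ min{e,D} + 1.

So v captures less than K from the guard.

By (2) and these three cases, OPT ≤ λ if and only if some a ∈ 𝒜 meets every b ∈ ℬ.

**Running time.** Suppose that for some ε ∈ (0,1) and every fixed k there is an O(N^{2−ε}) algorithm for treewidth k. Given c ≥ 1, choose q = ⌈4c/ε⌉. For d ≤ c log₂ n we have D ≤ 2n^{ε/4}, so N = O(n^{1+ε/4}). The Hitting Set instance is then solved in time

  O(n^{(1+ε/4)(2−ε)}) ⊆ O(n^{2−ε/2}).

The exponent does not depend on c, contradicting the HS conjecture. ∎

## 5. Bounded treewidth: proof of Theorem 3

We use the range-searching method of Cabello and Knauer [7], which is also used in [12]. The new step is to test many sites at once against a fixed threshold.

For fixed k, we need three known tools.

- A tree decomposition of width at most k with O(n) nodes can be found in linear time [5].
- After Õ(n) preprocessing, any distance in G can be returned in Õ(1) time [8].
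- For t weighted points in a fixed dimension, a range tree can be built in Õ(t) time. It returns the total weight in any axis-parallel box in Õ(1) time [4].

### A hierarchy of separators

The *adhesion* of an edge of the decomposition is the intersection of its two bags. We may assume that bags are nonempty. Contract every edge joining equal bags, so that all adhesions have size at most k.

Root the tree. At each node, group the children by their adhesion Y with that node. Attach each group along a path of new nodes with bag Y, one child per new node. The resulting decomposition has O(n) nodes, bounded degree, and adhesions of size at most k.

Give each vertex of G a *home* node whose bag contains it. For a subtree Q, let V(Q) be the set of vertices whose home lies in Q.

Every bounded-degree tree with at least two nodes has an edge whose removal leaves a constant fraction of the nodes on each side. Split recursively along such edges, down to single nodes. The resulting subtrees, called *pieces*, form a hierarchy of depth O(log n).

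Consider the split of a piece Q into Q₁ and Q₂. List the adhesion of the removed edge as X = {x₁,…,x_k}, with repetitions if needed. For vertices of V(Q), define

  z(v) = (dist(v,x_i))_{i≤k} and y(u) = (ρ(u) − dist(u,x_i))_{i≤k}.

If the homes of u and v lie on opposite sides of the split, every u–v path meets X. Therefore

  v does not capture u ⇔ z(v) ≥ y(u) in every coordinate.  (4)

All these vectors, over all splits, can be computed in Õ(n) time.

**Lemma 8 (load oracle).** After Õ(n) preprocessing, any value ℓ_s(v) or ℓ₀(v) can be returned in Õ(1) time.

*Proof.* For each side of each split, build a range tree on the points (y(u), index of σ(u)), with weights π(u).

Fix v. The set V is partitioned into the at most k+1 vertices sharing the home of v, and the sets V(Q′) for the O(log n) siblings Q′ of pieces containing that home. Handle the first group by distance queries. By (4), one box query per sibling gives the uncaptured cost in T_s ∩ V(Q′). Summing gives ℓ_s(v).

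Leaving the last coordinate unrestricted gives the total uncaptured cost, which is π(V) − ℓ₀(v). ∎

### Part (b)

Let r = ⌈√n⌉. Call the r sites of largest initial load *heavy*, or all sites if p ≤ r. Any other site s′ has w_{s′} ≤ n/r ≤ r.

If v captures nothing from some heavy site s, then ℓ_s(v) = w_s ≥ w_{s′}. Otherwise v captures at least r vertices, so ℓ₀(v) ≥ r ≥ w_{s′}. In both cases s′ can be ignored when computing L(v). So O(n^{3/2}) oracle queries give all values L(v). ∎

### Part (a)

By Lemma 7, it suffices to list F(λ) within the stated time. We may assume λ > 0. First reject all candidates with ℓ₀(v) ≥ λ, using the oracle. It remains to reject those with ℓ_s(v) ≥ λ for some site s.

Call s *internal* to a piece Q if every bag that meets T_s belongs to Q. In that case T_s ⊆ V(Q). At the split of Q into Q₁ and Q₂, process the sites internal to Q as follows.

**Sites internal to neither side.** The territory of such a site is connected and meets bags on both sides, so it meets X. There are at most k such sites. Test each of them against every candidate in V(Q), using the oracle.

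**Sites internal to Q₂.** We test these against the candidates in V(Q₁). Sites internal to Q₁ are treated symmetrically.

Let t = |T_s|. If t^{k−1} > n, use the oracle directly, in Õ(n) time. Otherwise, note that by (4) we have ℓ_s(v) = Φ_s(z(v)), where

  Φ_s(z) = π{u ∈ T_s : y(u) ≤ z}.

This function is nondecreasing in every coordinate, and a range tree evaluates it.

Let Y_i be the set of i-th coordinates of the points y(u), for u ∈ T_s. For every tuple in Y₁ × … × Y_{k−1}, use binary search to find the least last coordinate in Y_k for which Φ_s ≥ λ, if there is one. This produces a set M_s of at most t^{k−1} points in Õ(t^{k−1}) time. We claim that

  Φ_s(z) ≥ λ ⇔ z dominates some point of M_s.

The implication from right to left follows from monotonicity. Conversely, if Φ_s(z) ≥ λ > 0, then z dominates some y(u). So each z_i can be rounded down to the nearest element of Y_i without changing Φ_s. The rounded point dominates a point of M_s by construction.

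Put the sets M_s for all these sites into a single range tree, with unit weights. One query for each candidate v ∈ V(Q₁) decides whether any of these sites has ℓ_s(v) ≥ λ.

**Single-node pieces.** Such a piece is home to at most k+1 vertices and has at most k+1 internal sites. Test all these pairs with the oracle.

**Correctness.** Fix v and s, and follow the chain of pieces containing the home of v. The site s is internal to the first piece, which is the whole tree. If it stops being internal at some split, the pair (v,s) is tested at that split. Otherwise it is tested at the final single-node piece.

**Running time.** A site is internal to at most one piece per level. The total time is therefore

  Õ(n + Σ_s min{n, |T_s|^{k−1}}).

The sum is at most pn. Moreover, min{n, t^{k−1}} ≤ t·n^{1−1/(k−1)} and Σ_s |T_s| = n. So the sum is also at most n^{2−1/(k−1)}. ∎

## 6. Interval graphs: proof of Theorem 4

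Compute an interval model in O(n+m) time [6]. We may assume that the intervals I_v = [l_v,r_v] have endpoints in {1,…,2n}.

Call u *far* if ρ(u) ≥ 2. A vertex with ρ(u) = 1 is captured only by itself. For a far vertex u, let J_u = [a_u,b_u] be the union of the intervals of the vertices in B(u, ρ(u)−2). This union is an interval because the ball is connected. A candidate v captures u if and only if I_v meets J_u.

To compute J_u, let next(x) be the largest right endpoint of an interval whose left endpoint is at most x. Increasing the radius of a ball by one moves the right end of its union from x to next(x). So b_u is obtained from r_u by ρ(u)−2 applications of next. Tabulating the 2^i-th iterates gives all b_u in O(n log n) time. The values a_u are computed symmetrically.

Let T′_s be the set of far vertices in T_s, and let c_s = π(T_s ∖ T′_s). For s ≠ σ(v),

  ℓ_s(v) = c_s + π{u ∈ T′_s : b_u < l_v} + π{u ∈ T′_s : a_u > r_v}.  (5)

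For s = σ(v), the same formula holds after subtracting π(v) when ρ(v) = 1. Similarly, ℓ₀(v) is the cost of the far vertices u whose interval J_u meets I_v, plus π(v) when ρ(v) = 1.

Sort the values a_u and b_u, both globally and within each territory, and store prefix sums of the costs. We can then compute ℓ₀(v) and ℓ_{σ(v)}(v) for all v in O(n log n) total time. We can also evaluate any single L(v) in O(n) time.

It remains to list F(λ) in O(n) time. For each site s and each x ∈ {−∞} ∪ {b_u : u ∈ T′_s}, find the largest y ∈ {a_u : u ∈ T′_s} ∪ {+∞} such that

  c_s + π{u ∈ T′_s : b_u ≤ x} + π{u ∈ T′_s : a_u ≥ y} ≥ λ.  (6)

If such a y exists, record the triple (x,y,s). The value y is nondecreasing in x, so a two-pointer scan finds all triples of s in O(|T_s|) time. There are at most n triples in total.

We claim that the right side of (5) is at least λ if and only if some triple (x,y,s) has x < l_v and y > r_v. Such a triple suffices because costs are nonnegative. Conversely, take the largest allowed x < l_v and the smallest allowed y′ > r_v. For this pair, the left side of (6) equals the right side of (5). So a triple is recorded for x, and it has y ≥ y′ > r_v.

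Bucket-sort the triples by x, and sweep the candidates by increasing l_v. Among the triples with x < l_v, maintain one with the largest y, and one with the largest y among those of a different site. These two triples decide in constant time whether some s ≠ σ(v) has ℓ_s(v) ≥ λ. The two remaining loads, ℓ₀(v) and ℓ_{σ(v)}(v), are already known.

This lists F(λ) in O(n) time, and Lemma 7 completes the proof. ∎

## 7. Minor-free graphs: proof of Theorem 5

We adapt the diameter framework of Chan, Chang, Gao, Kisfaludi-Bak, Le and Zheng [16], which builds on [13,14]. The next two lemmas are known in substance, and the first uses the minor argument of [9]. We include their proofs for completeness.

Put γ = h−1 ≥ 2. Recall that K_h-minor-free graphs have m = O(n).

**Lemma 9.** Any i ≥ 1 balls determine O(i^γ) distinct membership patterns on V.

*Proof.* By the Sauer–Shelah lemma, it suffices to show that no h balls B(c_j,r_j) realize all 2^h patterns. Suppose they do. Put f_j(v) = dist(v,c_j) − r_j. Assign each vertex v to the cell j that minimizes f_j(v), breaking ties by index.

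Cell j is nonempty, because some vertex lies only in ball j. A step towards c_j lowers f_j by 1 and lowers every other function by at most 1. So cell j is connected and contains c_j.

For j ≠ j′, take a vertex lying in exactly the balls j and j′. Along a shortest path from it to c_j, we have f_j < f_l for all l ∉ {j,j′}. The symmetric statement holds along a shortest path to c_{j′}. Thus c_j and c_{j′} are connected within the union of their two cells, so these cells are adjacent. The cells form a K_h minor, a contradiction. ∎

Given an ordering of V, a *break* of a set is a consecutive pair of vertices of which exactly one lies in the set.

**Lemma 10.** Let ℳ be a multiset of balls, given by centres and radii. In O(|ℳ|) + Õ(n^{1+1/γ}) time we can compute a random ordering of V in which the balls of ℳ have Õ(|ℳ|·n^{1−1/γ}) breaks in total, in expectation.

*Proof.* Let q be the least power of two with q ≥ n^{1/γ}. Sample q balls independently and uniformly from ℳ, and compute them by BFS. Sort the vertices lexicographically by their membership vectors.

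Let φ(u,v) be the fraction of ℳ that separates u from v. By a union bound, the following holds with probability at least 1 − n⁻²: for every i ≤ q, every pair not separated by the first i samples has φ ≤ 5 ln n / i.

Assume this event, and consider the consecutive pairs.

- At most one pair is separated by the first sample.
- For i = 1,2,4,…,q/2, Lemma 9 shows that O(i^γ) pairs are first separated by a sample with index in (i,2i]. Each of them has φ ≤ 5 ln n / i.
- The remaining pairs have φ ≤ 5 ln n / q.

The sum of φ over consecutive pairs is thus O((q^{γ−1} + n/q) log n) = Õ(n^{1−1/γ}). If the event fails, the sum is at most n. The total number of breaks is |ℳ| times this sum. ∎

*Proof of Theorem 5.* Represent each vertex set by its maximal runs in a common ordering of V. Our goal is to compute this representation for all the balls B(u, ρ(u)−1).

This suffices, because v captures u exactly when v lies in that ball. Sweep the ordering while keeping all loads in a priority queue. At each end of a run of the ball of u, move the cost π(u) between σ(u) and the new site. This yields every L(v) in time near-linear in n plus the number of runs.

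**Clusters.** Let Δ = ⌈n^{1/(2γ)}⌉. Standard ball growing [3] partitions V, in Õ(m) time, into clusters P with centres c_P such that:

- every vertex of P is within distance Δ of c_P;
- O(m log n / Δ) edges join different clusters.

Call the endpoints of those edges *boundary vertices*.

For a cluster P, put a_P = ρ(c_P) − 1 − 3Δ and K_P = B(c_P, a_P + Δ). For u ∈ P and a_P ≤ r ≤ a_P + 4Δ, define

  Z(u,r) = B(u,r) ∪ K_P.

The triangle inequality gives

  B(u,a_P) ⊆ K_P ⊆ B(u, a_P + 2Δ) and a_P + 2Δ ≤ ρ(u) − 1 ≤ a_P + 4Δ.

Hence Z(u,a_P) = K_P, and Z(u, ρ(u)−1) is exactly the ball we need.

**The ordering.** For every such pair (u,r), put deg(u)+1 copies of B(u,r) and of K_P into ℳ. Then |ℳ| = O(nΔ). Apply Lemma 10. The total number of runs of the sets Z(u,r), each counted deg(u)+1 times, is Õ(Δ·n^{2−1/γ}) in expectation.

**Computing the runs.** Run a BFS from every centre and every boundary vertex. There are Õ(n/Δ) of these vertices, since G is connected, so this takes Õ(n²/Δ) time. It gives all the sets K_P.

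It also gives all the sets Z(u,r) for a boundary vertex u. Indeed, a consecutive pair at distances δ < δ′ from u is a break of B(u,r) exactly when δ ≤ r < δ′. So the breaks for the relevant radii can be listed in time O(n) plus their number.

For every other vertex u, the closed neighbourhood N[u] lies in the cluster of u. Start from Z(u,a_P) = K_P and proceed by increasing r, using

  Z(u,r) = ⋃_{w∈N[u]} Z(w, r−1),

with the vertex u added when r = 0. Each union is computed by sorting the runs involved. Each set Z(w,r−1) is used at most deg(w)+1 times.

The total expected time is Õ(n²/Δ + Δ·n^{2−1/γ}) = Õ(n^{2−1/(2γ)}). ∎

## 8. Approximation: proof of Theorem 6

Let W = max_s w_s. We may assume W > 0. We may also assume ε ≥ 1/n, since otherwise brute force is fast enough.

**Lemma 11.** W/2 ≤ OPT ≤ W.

*Proof.* After any insertion, the heaviest territory is shared between at most two sites. This gives the lower bound.

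For the upper bound, let s be the earliest site that has a neighbour v ∉ S. Suppose v captures u. Then dist(u,s) ≤ dist(u,v) + 1 ≤ ρ(u), so s is a nearest site to u. The site σ(u) also has a neighbour outside S, namely its neighbour on a shortest path to u. By the choice of s, we get σ(u) = s. Thus C(v) ⊆ T_s, and L(v) ≤ W. ∎

We sample from all the sets C(v) at once, adapting Cohen's least-element technique [11].

Put η = ε/64 and U = {u : π(u) ≥ ηW/n}. The vertices outside U have total cost at most ηW. Add a dummy element ⊥ of cost W.

In one *round*, order U ∪ {⊥} by sampling without replacement, with probabilities proportional to cost. A balanced tree does this in O(n log n) time. For each candidate v, record the first element of (C(v) ∩ U) ∪ {⊥} in this order. The recorded element is distributed over that set in proportion to cost.

**A round takes O(m log n) expected time.** Process the elements in order until ⊥ appears. For each vertex x, maintain

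  b(x) = max({0} ∪ {ρ(u) − dist(u,x) : u already processed}).

The recorded element for v is the one that first makes b(v) positive, or ⊥ if there is none.

The values of b at adjacent vertices differ by at most 1. So if processing u increases b(x), it increases b along every shortest u–x path. A BFS from u that expands only the vertices whose value increases therefore performs the update correctly. Each increase at x costs O(deg x) time.

Fix x, and list U as u₁,u₂,… by nonincreasing ρ(u) − dist(u,x). The element u_i can increase b(x) only if it precedes all of u₁,…,u_{i−1} in the random order. Since π(U) ≤ nW, the expected number of increases at x is at most

  Σ_i π(u_i)/(π(u₁)+…+π(u_i)) ≤ 1 + ln(n²/η) = O(log n).

Summing over x gives the claimed time.

**Estimating the loads.** Fix v, and put c₀ = π(C(v) ∩ U) and c_s = π(C(v) ∩ U ∩ T_s). The recorded element is ⊥ with probability P_⊥ = W/(W+c₀). It lies in T_s with probability P_s = c_s/(W+c₀). Thus

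  c₀ = W(1/P_⊥ − 1) and c_s = W·P_s/P_⊥.  (7)

Run t = O(η⁻² log n) independent rounds. By Hoeffding's inequality and a union bound, with probability at least 1 − 1/n all empirical frequencies, for all v, are within η of these probabilities. Assume this event.

Discard every candidate whose frequency of ⊥ is below 1/3. An optimal candidate has P_⊥ ≥ 1/2 by Lemma 11, so it is kept. Every kept candidate has P_⊥ ≥ 1/4.

For a kept candidate, substituting the frequencies into (7) gives an error of at most (3η + 12η)W = 15ηW. Ignoring the vertices outside U adds at most ηW. We therefore estimate ℓ₀(v), every ℓ_s(v), and hence L(v), to within 16ηW.

The estimate of L(v) takes O(t) time to evaluate. At most t sites occur in the samples of v, and the heaviest remaining site is among the t+1 heaviest sites overall.

Return the kept candidate with the least estimate. By Lemma 11, its load is at most

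  OPT + 32ηW ≤ (1 + 64η)·OPT = (1+ε)·OPT.

The expected running time is O(t·m log n) = O(ε⁻² m log² n). ∎

## 9. Remaining questions

Under HS, Theorems 2 and 3 show that the optimal exponent is below 2 for every fixed treewidth and tends to 2 as the treewidth grows. They do not determine the exponent for any particular k ≥ 3. It is also open whether Theorem 2 follows from OV, and whether the bound Õ(n^{3/2}) for unit costs can be improved.
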